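\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Perron-Frobenius theorem for nonnegative multilinear forms\\ in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For arbitrary $p_1,\ldots,p_d\in(1,\infty)$, we characterize the supports on which every nonnegative multilinear form has exactly one positive $\ell^{p_1,\ldots,p_d}$ singular vector. We also characterize the supports on which this vector maximizes the form, and show that a power algorithm then converges to it geometrically. The results extend to weighted uniform hypergraphs.
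\end{abstract}

\section{Introduction}\label{intro}

Consider a nonzero multilinear form with nonnegative coefficients,
\[
f(\x)=\sum_{i_1\in[m_1],\ldots,i_d\in[m_d]}f_{i_1,\ldots,i_d}\,x_{i_1,1}\cdots x_{i_d,d},
\qquad \x=(\x_1,\ldots,\x_d),\quad \x_j\in\R^{m_j},
\]
where $d\ge2$ and $[m]=\{1,\ldots,m\}$, and let $\cF$ be its tensor of coefficients. Let $V$ be the disjoint union of the sets $V_j=[m_j]$. We read a multi-index as a $d$-element subset $e$ of $V$, and call it an \emph{edge} if $f_e>0$. The set $E$ of edges is the \emph{support} of $\cF$. Thus $f(\x)=\sum_{e\in E}f_e\x^e$, with $\x^e=\prod_{v\in e}x_v$.

Fix $p_1,\ldots,p_d\in(1,\infty)$ and let $\Sigma$ be the set of $\x\ge0$ with $\|\x_j\|_{p_j}=1$ for all $j$. The nonnegative singular vectors of $\cF$, introduced by Lim \cite{Lim}, are the solutions of
\begin{equation}\label{sys}
\frac{\partial f}{\partial x_v}(\x)=\lambda x_v^{p_j-1},\qquad v\in V_j,\quad j\in[d],\quad \x\in\Sigma .
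\end{equation}
Necessarily $\lambda=f(\x)$. By the Lagrange multiplier rule, every maximizer of $f$ on $\Sigma$ is a solution. We assume that each vertex $v\in V$ lies in an edge, since otherwise no solution is positive.

The support is \emph{weakly irreducible} if the hypergraph $(V,E)$ is connected. It is \emph{irreducible} if, for every $W\subsetneq V$ meeting all the $V_j$, some edge has exactly one vertex outside $W$. Friedland, Gaubert and Han \cite[Theorem 1.1]{FGH} proved that, when all $p_j\ge d$, weak irreducibility gives a unique positive solution of (\ref{sys}), and irreducibility gives a unique nonnegative one. Gautier and Hein \cite{GH} enlarged the range of exponents. Gautier, Tudisco and Hein \cite{GTH} reached a spectral radius condition which, for (\ref{sys}), is equivalent to
\begin{equation}\label{holder}
\frac1{p_1}+\cdots+\frac1{p_d}\le1 .
\end{equation}
To our knowledge this is the widest range obtained so far without hypotheses on the size of the coefficients, and it is the one used in the recent paper \cite{XBL}. It excludes the Euclidean norm for every $d\ge3$.

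We remove all restrictions on the exponents. Give $v\in V_j$ the weight $\alpha_v=1/p_j$. For $e\in E$ and $S\subseteq E$, let $w(e|S)$ be the total weight of the vertices of $e$ that lie in no edge of $S$. In particular, for $e=(i_1,\ldots,i_d)$ and $e'=(i'_1,\ldots,i'_d)$,
\[
\delta(e,e'):=w(e|\{e'\})=\sum_{j:\ i_j\ne i'_j}\frac1{p_j}
\]
is a weighted Hamming distance. We write $D(E)$ for the diameter of $E$ in this distance. A set $S$ with $\emptyset\ne S\subsetneq E$ is \emph{neutral} if $w(e|S)=1$ for all $e\in E\setminus S$. A \emph{block partition} is a partition of $E$ into nonempty sets $C_1,\ldots,C_r$ such that
\begin{enumerate}
\item[(B1)] $\delta(e,e')\le1$ whenever $e,e'$ lie in the same block;
\item[(B2)] if $r\ge2$, then $w(e|E\setminus C_i)>1$ for all $i\in[r]$ and $e\in C_i$.
\end{enumerate}
Edges in different blocks are at distance greater than $1$. So a block partition can exist only if ``$\delta(e,e')\le1$'' is an equivalence relation, and the blocks are then its classes. Our main result is the following.

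\begin{theo}\label{main}
Let $p_1,\ldots,p_d\in(1,\infty)$. The system (\ref{sys}) has exactly one positive solution for every nonnegative tensor with support $E$ if and only if $E$ has a block partition and no neutral subset.

Suppose in addition that no sum $\sum_{j\in J}1/p_j$, $J\subseteq[d]$, equals $1$. Then there are no neutral sets, and if $E$ has no block partition, some tensor with support $E$ has at least two positive solutions.
\end{theo}

The case of a single block is the one that resembles the classical theorem.

\begin{theo}\label{perron}
Let $p_1,\ldots,p_d\in(1,\infty)$. The following are equivalent.
\begin{enumerate}
\item $D(E)\le1$ and $E$ has no neutral subset.
\item For every nonnegative tensor with support $E$, the system (\ref{sys}) has exactly one positive solution, and this solution maximizes $f$ on $\Sigma$.
\item For every nonnegative tensor with support $E$, exactly one positive point of $\Sigma$ maximizes $f$ on $\Sigma$.
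\end{enumerate}
Furthermore, (\ref{sys}) has a unique nonnegative solution, which is positive, for every nonnegative tensor with support $E$ if and only if $E$ is irreducible and $D(E)\le1$.
\end{theo}

Under (\ref{holder}) we have $D(E)\le1$, and a neutral set exists only if equality holds in (\ref{holder}) and $E$ is not weakly irreducible. So Theorem \ref{perron} contains the results quoted above. The gain can be arbitrarily large. For equal exponents $p$, take for $E$ the multi-indices with at most $k\le d/2$ entries different from $1$. Then (\ref{holder}) asks for $p\ge d$, whereas the exact range is $p\ge2k$, independently of the order $d$.

The proofs work with a map on $\R^E$ instead of $\R^V$. The passage to edge variables appears, for unweighted hypergraphs, in Liu and Lu \cite{LL}. Its variational form is a case of the entropy duality of Carlen and Cordero-Erausquin \cite{CC}. Hadamard's inversion theorem has been used in \cite{MHR,DM} to study unique solvability of general polynomial systems for all positive coefficients. The criteria in \cite{DM} concern nondegenerate solutions and are stated in terms of associated polytopes and subspaces. Here the answer is explicit, and nondegeneracy is a conclusion. The use of the behavior of a map at infinity follows \cite{GG,AGH}, which treat the existence of eigenvectors of homogeneous monotone maps.

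The paper is arranged as follows. In \S\ref{tools} we collect the topological tools, and in \S\ref{proofs} we prove the two theorems. The extension to hypergraphs, which bears on a problem of Nikiforov, is in \S\ref{ext}. A Collatz-Wielandt formula and a power algorithm are given in \S\ref{algo}, and examples in \S\ref{ex}.

\section{Proper maps and gradient maps on $\R^n$}\label{tools}

A continuous map $\R^n\to\R^n$ is \emph{proper} if preimages of compact sets are compact. A proper map has a Brouwer degree. The degree is invariant under proper homotopies and equals $\pm1$ for a homeomorphism. A continuous injection $\R^n\to\R^n$ is open, by invariance of domain. Hence a continuous bijection is a homeomorphism, and a proper injection is onto. See \cite[Chapter 1]{Dei} for degree theory.

\begin{theo}[Hadamard, see \cite{Gor}]\label{had}
A proper $C^1$ map $\R^n\to\R^n$ with everywhere invertible derivative is a diffeomorphism.
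\end{theo}

\begin{theo}\label{index}
Let $\Psi$ be a smooth function on a connected open subset of $\R^n$, with injective gradient. Then the Hessian of $\Psi$ has the same number of positive eigenvalues at all points where it is nonsingular.
\end{theo}

This is the smooth case of the constancy of the index in Guerra and Tione \cite[\S5]{GT}. It follows from the homotopy invariance of critical groups \cite[Chapter 8]{MW}. The critical groups of $y\mapsto\Psi(y)-\nabla\Psi(x)\cdot y$ at its only critical point $x$ do not depend on $x$ \cite[Theorem 5.1]{GT}, and at a nondegenerate point they determine the Morse index.

We also need a standard property of piecewise linear maps.

\begin{lemma}\label{pl}
Let $\R^n$ be covered by finitely many closed convex polyhedral cones with nonempty interiors. Let $L:\R^n\to\R^n$ be continuous and linear on each cone, with determinants all of the same sign $\epsilon\in\{1,-1\}$. Then $L$ is proper, and each point has at most $|\deg L|$ preimages.
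\end{lemma}

\begin{proof}
The map is positively homogeneous and vanishes only at $0$, so it is proper. A point $y$ has finitely many preimages. Surround them by open balls $B_i$ with disjoint closures, so that $\deg L=\sum_i\deg(L,B_i,y)$. Since $L$ is invertible on each cone, $L(B_i)$ contains points $y'$, arbitrarily near $y$, that lie outside the images of the boundaries of the cones. For such a point, $\deg(L,B_i,y)=\deg(L,B_i,y')=\epsilon\,|B_i\cap L^{-1}(y')|$. So each term of the sum is $\epsilon$ times a positive integer.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

Adjoin to all the edges one common auxiliary vertex of weight $1$. It carries no variable, so it does not enter $\x^e$, but it is included in the sums over vertices below. This leaves $w(e|S)$ unchanged for $S\ne\emptyset$, and every edge now has total weight
\[
w(e|\emptyset)=\sigma:=1+\sum_j 1/p_j>1 .
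\]
In particular, the inequality in (B2) now holds for $r=1$ as well.

Let $n=|E|$ and $E_v=\{e\in E: v\in e\}$. Let $\1_A\in\R^E$ be the indicator of $A\subseteq E$, and $\1=\1_E$. Define $M,T:\R^E\to\R^E$ by
\[
M(z)_e=\sum_{v\in e}\alpha_v\log\sum_{e'\in E_v}\exp z_{e'},\qquad T(z)=z-M(z).
\]
These maps depend only on the support and the exponents. For $\pi\in\R_+^E$ put $\pi(A)=\sum_{e\in A}\pi_e$. Let $\Delta$ be the simplex of probability vectors in $\R^E$. For $\pi\in\Delta$, and for $\x\in\Sigma$ with $f(\x)>0$, define $X(\pi)\in\Sigma$ and $\Pi(\x)\in\Delta$ by
\begin{equation}\label{XPi}
X(\pi)_v=\pi(E_v)^{\alpha_v},\qquad \Pi(\x)_e=f_e\x^e/f(\x).
\end{equation}

\begin{lemma}\label{bij}
Let $c=(\log f_e)_{e\in E}$. The positive solutions of (\ref{sys}) are in bijection with $T^{-1}(c)$, through $\x\mapsto\log\Pi(\x)-(\sigma-1)^{-1}\log f(\x)\,\1$.
\end{lemma}

\begin{proof}
For positive $\x\in\Sigma$ we have $\Pi(\x)(E_v)=x_v\,\partial_vf(\x)/f(\x)$. So (\ref{sys}) says that $X(\Pi(\x))=\x$. Hence $\Pi$ and $X$ are inverse bijections between the positive solutions and the positive $\pi\in\Delta$ with $\Pi(X(\pi))=\pi$. Since $T(\log\pi)_e=\log\pi_e-\log X(\pi)^e$, the last condition means that $T(\log\pi)\in c+\R\1$. In that case $T(\log\pi)=c-\log f(X(\pi))\,\1$. Finally, each line parallel to $\1$ contains exactly one vector $\log\pi$ with $\pi\in\Delta$ positive, and $T(z+s\1)=T(z)-(\sigma-1)s\1$.
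\end{proof}

We must therefore decide when $T$ is bijective. We first describe its derivative and its behavior at infinity.

For $\pi=\exp z$, put $\langle g,h\rangle=\sum_e\pi_eg_eh_e$, and let $\bar g(A)=\langle g,\1_A\rangle/\pi(A)$ be the mean of $g$ on a nonempty set $A$. The derivative $K=K_\pi$ of $M$ at $z$ satisfies
\begin{equation}\label{K}
(Kg)_e=\sum_{v\in e}\alpha_v\,\bar g(E_v),\qquad
\langle g,Kh\rangle=\sum_v\alpha_v\,\pi(E_v)\,\bar g(E_v)\,\bar h(E_v).
\end{equation}
It is self-adjoint and positive semidefinite, and $K\1=\sigma\1$. Let $q(g)=\langle g,Kg\rangle-\langle g,g\rangle$. The function
\[
\Psi(\pi)=-\sum_e\pi_e\log\pi_e+\sum_v\alpha_v\,\pi(E_v)\log\pi(E_v)
\]
is continuous on $\R^E_+$ and smooth in its interior, where
\begin{equation}\label{Psi}
\nabla\Psi(\pi)=-T(\log\pi)+(\sigma-1)\1,\qquad
\Psi''(\pi)[\pi g,\pi g]=q(g).
\end{equation}
Here $\pi g$ is the entrywise product.

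Next, define the piecewise linear maps
\[
N(t)_e=\sum_{v\in e}\alpha_v\min_{e'\in E_v}t_{e'},\qquad L(t)=N(t)-t .
\]
Then $\|T(-t)-L(t)\|_\infty\le\sigma\log n$. Since $L$ is positively homogeneous,
\begin{equation}\label{proper}
T\text{ is proper}\iff L^{-1}(0)=\{0\},
\end{equation}
and in that case $|\deg T|=|\deg L|$.

Given an ordering $e_1,\ldots,e_n$ of $E$, we call $w(e_k|\{e_1,\ldots,e_{k-1}\})$ the \emph{step} of $e_k$. On the cone $t_{e_1}\le\cdots\le t_{e_n}$ the map $N$ is linear. Its matrix there is triangular, with the steps on the diagonal. By (\ref{K}), this matrix is the limit of $K_\pi$ when $\pi_{e_k}=\varepsilon^k$ and $\varepsilon\to0$.

The first part of the next lemma is the usual estimate by Dobrushin's coefficient.

\begin{lemma}\label{osc}
\begin{enumerate}
\item Let $e,e'\in E$, and let $h_v\in[a,b]$ for $v\in e\cup e'$. Then
\[
\sum_{v\in e}\alpha_vh_v-\sum_{v\in e'}\alpha_vh_v\le\delta(e,e')(b-a).
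\]
If $\delta(e,e')\le1$ and the left side equals $b-a>0$, then $\delta(e,e')=1$ and $h_v=b$ for all $v\in e\setminus e'$.
\item Let $\emptyset\ne U\subseteq E$. Suppose that for each $e\in U$ there is $e'\notin U$ such that $\delta(e,e')=1$ and $E_v\subseteq U$ for all $v\in e\setminus e'$. Then $E\setminus U$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part the common vertices cancel, and both $e\setminus e'$ and $e'\setminus e$ have weight $\delta(e,e')$. In the second part, the vertices of $e$ that lie in no edge of $E\setminus U$ are exactly those of $e\setminus e'$.
\end{proof}

\begin{lemma}\label{suff}
Suppose that $E$ has a block partition $C_1,\ldots,C_r$ and no neutral subset. For every $\pi>0$, the form $q$ is positive definite on the span $Z$ of $\1_{C_1},\ldots,\1_{C_r}$ and negative definite on $Z^\perp$. Moreover, $T$ is a diffeomorphism.
\end{lemma}

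\begin{proof}
Let $g=\sum_i\gamma_i\1_{C_i}\ne0$. Keep in (\ref{K}) only those $v$ for which $E_v$ lies in a single block. By (B2),
\[
\langle g,Kg\rangle\ge\sum_i\gamma_i^2\sum_{e\in C_i}\pi_e\,w(e|E\setminus C_i)>\langle g,g\rangle .
\]
So $q$ is positive definite on $Z$.

Define $(K^+g)_e=\sum_{v\in e}\alpha_v\,\bar g(E_v\cap C_i)$ for $e\in C_i$. This operator is self-adjoint and block diagonal, and it preserves $Z$ and $Z^\perp$. Omitting empty intersections, we have
\begin{equation}\label{split}
\langle g,K^+g\rangle-\langle g,Kg\rangle
=\sum_{v,i}\alpha_v\,\pi(E_v\cap C_i)\big(\bar g(E_v\cap C_i)-\bar g(E_v)\big)^2\ge0 .
\end{equation}
Let $g\in Z^\perp$ be an eigenvector of $K^+$ supported on one block $C_i$. It is not constant on $C_i$. Apply Lemma \ref{osc} to edges $e,e'$ at which $g$ is largest and smallest on $C_i$. By (B1), the eigenvalue is at most $1$. Hence $\langle g,Kg\rangle\le\langle g,K^+g\rangle\le\langle g,g\rangle$ for all $g\in Z^\perp$.

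Suppose that $q(g)=0$ for some nonzero $g\in Z^\perp$. Then $K^+g=g$ and all the terms in (\ref{split}) vanish. Let $b=\max g>0$ and $U=\{e:g_e=b\}$. For $e\in U\cap C_i$, choose $e'$ minimizing $g$ on $C_i$, and put $a=g_{e'}<0$. Lemma \ref{osc}, with $h_v=\bar g(E_v\cap C_i)=\bar g(E_v)$, gives $\delta(e,e')=1$ and $\bar g(E_v)=b$ for $v\in e\setminus e'$. Thus $E_v\subseteq U$ for these $v$, and $E\setminus U$ is neutral. This contradiction shows that $q$ is negative definite on $Z^\perp$. A form that is positive definite on a subspace and negative definite on a complement is nondegenerate. So the derivative $I-K$ of $T$ is invertible.

It remains to prove properness. Let $N(t)=t$. At an edge where $t$ is smallest we get $t_e=\sigma t_e$, so $\min t=0$. At an edge $e$ where $t$ is smallest on $C_i$ we then get $t_e\ge w(e|E\setminus C_i)\,t_e$. So $t$ has a zero in each block. Suppose that $b=\max t>0$, and let $U=\{e:t_e=b\}$. For $e\in U$ choose $e'$ in the same block with $t_{e'}=0$. Lemma \ref{osc}, with $h_v=\min_{E_v}t\in[0,b]$, shows again that $E\setminus U$ is neutral. Hence $t=0$, and we conclude by (\ref{proper}) and Theorem \ref{had}.
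\end{proof}

For the converse, call $S\subseteq E$ \emph{closed} if $w(e|S)\ge1$ for all $e\in E\setminus S$. The empty set is closed. A \emph{wall} is a set that is maximal among the closed sets different from $E$. The next lemma is valid for any positive weights.

\begin{lemma}\label{wall}
Let $H$ be a wall and $a\in E\setminus H$. There is a vector $t\ge0$, vanishing exactly on $H$, such that $L(t)=(w(a|H)-1)\,\1_{\{a\}}$.
\end{lemma}

\begin{proof}
Put $t^0=\1_{E\setminus H}$. Define $t^{k+1}_a=1$, and $t^{k+1}_e=N(t^k)_e$ for $e\ne a$. All the $t^k$ vanish on $H$. Since $H$ is closed, $t^1\ge t^0$. Since $N$ is monotone, the sequence is nondecreasing. Let $S$ be the set of edges at which it is bounded, so that $S\supseteq H\cup\{a\}$. For $e\notin S$ there is a constant $\beta$ with
\[
t^k_e\le t^{k+1}_e\le\beta+w(e|S)\,t^k_e\qquad\text{for all }k,
\]
which forces $w(e|S)\ge1$. So $S$ is closed, and $S=E$ by the maximality of $H$. The limit $t$ satisfies $L(t)_e=0$ for $e\ne a$. It vanishes on $H$, is at least $1$ elsewhere, and $t_a=1$. Hence $N(t)_a=w(a|H)$.
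\end{proof}

\begin{theo}\label{Tbij}
The map $T$ is bijective if and only if $E$ has a block partition and no neutral subset.
\end{theo}

\begin{proof}
One direction is Lemma \ref{suff}. Assume that $T$ is bijective. Then it is a homeomorphism, so $L^{-1}(0)=\{0\}$ and $|\deg L|=1$. A neutral set $S$ would give $L(\1_{E\setminus S})=0$, so there is none. By Lemma \ref{wall}, we also have
\begin{equation}\label{strict}
w(a|H)>1\qquad\text{for every wall $H$ and every }a\notin H .
\end{equation}
We show in four stages that the complements of the walls form a block partition.

\emph{(i) There is an integer $r$ such that every ordering has at most $r$ steps $>1$ and at least $r$ steps $\ge1$.}
The map $T$ is open, so by Sard's theorem $I-K_\pi$ is invertible for a dense set of $\pi>0$. By (\ref{Psi}), $\nabla\Psi$ is injective. By Theorem \ref{index}, the number $r$ of eigenvalues of $K_\pi$ greater than $1$ is constant on this dense set. So every limit of matrices $K_\pi$ has at most $r$ eigenvalues $>1$ and at least $r$ eigenvalues $\ge1$. The steps of an ordering are the eigenvalues of such a limit.

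\emph{(ii) A set $B\subseteq E$ contained in no wall has at least $r$ elements, and every ordering has exactly $r$ steps $>1$.}
List the edges of $B$, and then append edges with step $<1$ for as long as possible. The process stops at a closed set containing $B$, which must be $E$. The resulting ordering has at most $|B|$ steps $\ge1$, so $|B|\ge r$.

Now take any ordering, and let $B$ be the set of its edges with step $>1$. For each wall $H$, the first edge $a$ outside $H$ has step at least $w(a|H)$. So $a\in B$ by (\ref{strict}). Thus $B$ lies in no wall, and $|B|\ge r$. By (i), $|B|=r$.

\emph{(iii) The complements of distinct walls are disjoint.}
Choose $s\in(0,1)$ such that $s\,w(e|S)>1$ whenever $w(e|S)>1$, and put $L_\theta(t)=\theta N(t)-t$. Let $s\le\theta<1$. By (ii), on the cone of each ordering the triangular matrix of $L_\theta$ has $r$ positive and $n-r$ negative diagonal entries. Hence $L_\theta^{-1}(0)=\{0\}$ for all $\theta\in[s,1]$. The homotopy $(L_\theta)$ is therefore proper, and $|\deg L_s|=|\deg L|=1$. By Lemma \ref{pl}, $L_s$ is injective.

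The map $L_s$ is the map $L$ of the weights $s\alpha_v$. A set closed for these weights is closed for the original ones. By (\ref{strict}), the original walls remain closed for the new weights, so they remain walls. Suppose that an edge $a$ lies outside two distinct walls $H$ and $H'$. Apply Lemma \ref{wall} to the weights $s\alpha_v$, and divide by the positive numbers $s\,w(a|H)-1$ and $s\,w(a|H')-1$. We obtain two solutions of $L_s(t)=\1_{\{a\}}$, with zero sets $H$ and $H'$. This contradicts injectivity.

\emph{(iv) The complements $C_1,\ldots,C_k$ of the walls cover $E$ and satisfy (B1).}
Choose $b_i\in C_i$. The set $\{b_1,\ldots,b_k\}$ lies in no wall, so $k\ge r$ by (ii). By (\ref{strict}), $b_i$ has step $>1$ in any ordering in which it comes first among the edges of $C_i$. We use this together with (iii).

If an edge $e$ lay in no $C_i$, an ordering beginning with $e,b_1,\ldots,b_k$ would have at least $k+1$ steps $>1$. If $e,e'\in C_i$ had $\delta(e,e')>1$, the same would hold for an ordering beginning with $e'$, $e$ and the $b_l$, $l\ne i$. Both cases contradict (i).

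Finally, (B2) is (\ref{strict}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As the tensor ranges over those with support $E$, the vector $c$ ranges over $\R^E$. So the first assertion follows from Lemma \ref{bij} and Theorem \ref{Tbij}.

Suppose that no sum $\sum_{j\in J}1/p_j$ equals $1$. Then $w(e|S)$ never equals $1$. So there is no neutral set, and $L$ is invertible on the cone of each ordering. By (\ref{proper}), $T$ is proper. If $T$ is injective, it is then bijective, and $E$ has a block partition. Otherwise some $c$ has two preimages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perron}]
For $\pi\in\Delta$ put
\[
\Phi(\pi)=\sum_e\pi_e\log f_e+\Psi(\pi)=\sum_{e:\ \pi_e>0}\pi_e\log\frac{f_eX(\pi)^e}{\pi_e}.
\]
Jensen's inequality gives $\Phi(\pi)\le\log f(X(\pi))$. Conversely, if $\x\in\Sigma$, $f(\x)>0$ and $\pi=\Pi(\x)$, then
\begin{equation}\label{KL}
\Phi(\pi)-\log f(\x)=\sum_{j}\frac1{p_j}\sum_{v\in V_j}\pi(E_v)\log\frac{\pi(E_v)}{x_v^{p_j}}\ge0 ,
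\end{equation}
because the inner sums are relative entropies. Equality holds only if $\x=X(\pi)$. Hence $\max_\Delta\Phi=\log\max_\Sigma f$. Moreover, if $\x$ maximizes $f$, then $\Pi(\x)$ maximizes $\Phi$ and $\x=X(\Pi(\x))$.

\emph{1 implies 2 and 3.} Here $E$ is a single block. Let $\u$ be the unique positive solution. By (\ref{Psi}) and Lemma \ref{bij}, $\Pi(\u)$ is a critical point of $\Phi$ in the relative interior of $\Delta$. By (\ref{Psi}) and Lemma \ref{suff}, the Hessian of $\Phi$ along $\Delta$ is negative definite at all positive points. So $\Phi$ is concave on $\Delta$, and $\Pi(\u)$ is its only maximizer. Every maximizer of $f$ therefore equals $X(\Pi(\u))=\u$.

\emph{2 implies 1.} By Theorem \ref{main}, $E$ has no neutral subset and has a block partition, say with $r$ blocks. If $\u$ is a positive maximizer of $f$, then $\Pi(\u)$ maximizes $\Phi$, so at this point $q\le0$ on a hyperplane. By Lemma \ref{suff}, $q$ is positive definite on a space of dimension $r$. Hence $r=1$.

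\emph{3 implies 2.} Suppose that a maximizer had a zero coordinate $x_v$. Halving $f_e$ for one edge $e\ni v$ would preserve the maximum and lower the value at every positive point, contrary to 3. So the maximizer in $\Sigma$ is unique and positive. By compactness it depends continuously on $c$. Lemma \ref{bij} turns it into a continuous map $\zeta:\R^E\to\R^E$ with $T(\zeta(c))=c$. The image of $\zeta$ is open, because $\zeta$ is injective. It is closed, because it equals $\{z:\zeta(T(z))=z\}$. So $\zeta$ is onto and $T$ is bijective. Thus the maximizer is the only positive solution.

\emph{Nonnegative solutions.} Let $E$ be irreducible, and let $W$ be the set of positive coordinates of a solution. If $W\ne V$, some edge has a single vertex $v$ outside $W$. Then $\partial_vf(\x)>0$ while $x_v=0$, which is impossible. So all solutions are positive. Next, suppose that $S$ is neutral, and let $W\subsetneq V$ be the set of vertices in its edges. An edge $e$ with a single vertex outside $W$ has $0<w(e|S)<1$, a contradiction. So if $D(E)\le1$, condition 1 holds and the solution is unique.

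Conversely, suppose that there is always a unique nonnegative solution, and that it is positive. It is then the maximizer, so condition 2 holds and $D(E)\le1$. If a set $W$ violated irreducibility, we could maximize $f$ over the points of $\Sigma$ vanishing outside $W$. A maximizer satisfies (\ref{sys}) for $v\in W$ by the multiplier rule. It satisfies (\ref{sys}) for $v\notin W$ because both sides vanish. This solution is not positive, a contradiction.
\end{proof}

\section{Extension: weighted uniform hypergraphs}\label{ext}

Let $V$ be a disjoint union of sets $V_1,\ldots,V_d$, where now $d\ge1$. Let $E$ be a family of subsets covering $V$, each having exactly $\nu_j\ge1$ vertices in $V_j$. For $f(\x)=\sum_{e\in E}f_e\x^e$ with all $f_e>0$, the critical point equations become
\begin{equation}\label{sys2}
\frac{\partial f}{\partial x_v}(\x)=\lambda\,\nu_j\,x_v^{p_j-1},\qquad v\in V_j,\quad j\in[d],\quad\x\in\Sigma .
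\end{equation}
We keep the weights $\alpha_v=1/p_j$ and the definitions of $w(e|S)$, of $\delta(e,e')=w(e|\{e'\})$, of neutral sets and of block partitions.

\begin{theo}\label{hyper}
Theorem \ref{main}, and the equivalence of conditions 1--3 in Theorem \ref{perron}, hold for (\ref{sys2}). The sums $\sum_{j\in J}1/p_j$ are replaced by the sums $\sum_jk_j/p_j$ with integers $0\le k_j\le\nu_j$.
\end{theo}

\begin{proof}
The analysis of $T$ in \S\ref{proofs} uses only that all edges have the same total weight. In (\ref{XPi}) and (\ref{KL}), replace $\pi(E_v)$ by $\pi(E_v)/\nu_j$ for $v\in V_j$ in the definition of $X$ and inside the logarithm. Replace $\log f_e$ by $\log f_e-\sum_j(\nu_j/p_j)\log\nu_j$ in the definitions of $c$ and $\Phi$. The inner sums of (\ref{KL}) are then $\nu_j$ times relative entropies, and the proofs are otherwise unchanged.
\end{proof}

For $d=1$ and $\nu_1=k$, the maximum of $f$ is, up to a constant factor, the $p$-spectral radius of a weighted $k$-uniform hypergraph. Nikiforov \cite[\S5.2]{Nik} proved that the positive maximizer is unique for connected hypergraphs and $p\ge k$, and asked for which hypergraphs it is unique in general. Theorem \ref{hyper} answers the version of this question in which the property is required for all positive edge weights. It gives in particular the following.

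\begin{corol}
Let $E$ be a $k$-uniform hypergraph without isolated vertices and with at least two edges. Let $\ell$ be the least size of the intersection of two edges, and let $p>1$. If $p>k-\ell$, then for all positive edge weights there is exactly one positive maximizer, and it is the only positive solution of (\ref{sys2}). If $p<k-\ell$, then for some positive edge weights the number of positive maximizers is not one.
\end{corol}

\begin{proof}
We have $D(E)=(k-\ell)/p$, and there is no neutral set when $D(E)<1$.
\end{proof}

\section{Algorithmic aspects}\label{algo}

We return to (\ref{sys}) and assume that $D(E)\le1$ and that $E$ has no neutral subset. Let $\u$ be the positive solution, $\lambda=f(\u)$ and $\pi^*=\Pi(\u)$. The eigenvalue has a Collatz-Wielandt characterization in which the ratios are indexed by edges.

\begin{corol}
With $\pi$ ranging over the positive points of $\Delta$,
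\[
\lambda=\max_\pi\min_{e\in E}\frac{f_eX(\pi)^e}{\pi_e}=\min_\pi\max_{e\in E}\frac{f_eX(\pi)^e}{\pi_e}.
\]
\end{corol}

\begin{proof}
Denote the ratios by $R_e$. They all equal $\lambda$ at $\pi=\pi^*$. In general $\Phi(\pi)=\sum_e\pi_e\log R_e$, and by (\ref{Psi}) the gradient of $\Phi$ is $(\log R_e)_e$ up to a multiple of $\1$. By concavity,
\[
\sum_e\pi_e\log R_e=\Phi(\pi)\le\log\lambda\le\Phi(\pi)+\sum_e(\pi^*_e-\pi_e)\log R_e=\sum_e\pi^*_e\log R_e .\qedhere
\]
\end{proof}

Starting from any positive $\x^{(0)}\in\Sigma$, define $\x^{(k+1)}=X(\Pi(\x^{(k)}))$, that is,
\[
x^{(k+1)}_v=\left(\frac{x^{(k)}_v\,\partial_vf(\x^{(k)})}{f(\x^{(k)})}\right)^{1/p_j},\qquad v\in V_j .
\]

\begin{corol}
Let $|E|\ge2$, and let $\kappa$ be the second largest eigenvalue of $K_{\pi^*}$. Then $\kappa<1$, $\kappa\le D(E)$, and
\[
\limsup_{k\to\infty}\|\x^{(k)}-\u\|^{1/k}\le\kappa .
\]
\end{corol}

\begin{proof}
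Work in $\R^E/\R\1$, with the norm $\osc z=\max z-\min z$, which corresponds to Hilbert's projective metric. There, $z^{(k)}=\log\Pi(\x^{(k)})$ is an orbit of $G(z)=c+M(z)$, and $z^*=\log\pi^*$ is a fixed point. Lemma \ref{osc} gives $\osc(K_\pi g)\le D(E)\osc g$ for all $\pi>0$. So $G$ is nonexpansive and $\kappa\le D(E)$.

The derivative of $G$ at $z^*$ has spectral radius $\kappa$ on the quotient, and $\kappa<1$ by Lemma \ref{suff}. Hence $z^*$ attracts a neighborhood, with asymptotic rate at most $\kappa$, and its basin of attraction is open. The basin is closed because $G$ is nonexpansive, so it is the whole space. Finally, $\x^{(k+1)}$ is a smooth function of the class of $z^{(k)}$.
\end{proof}

\section{Examples and remarks}\label{ex}

Suppose first that any two edges are joined by a chain of edges in which one index changes at a time. Consecutive edges are at distance less than $1$. So there is no neutral set, and a block partition has only one block. The criterion of Theorem \ref{main} is then simply $D(E)\le1$. For positive tensors with all $m_j\ge2$, this shows that (\ref{holder}) is necessary as well as sufficient. For the multi-indices with at most $k\le d/2$ entries different from $1$, again with all $m_j\ge2$, it gives the range $p\ge2k$ stated in \S\ref{intro}. With $k=1$ we obtain weakly irreducible tensors of every order and size that have a unique positive Euclidean singular vector.

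For matrices nothing can be gained. Let $d=2$, $m_1,m_2\ge2$ and $1/p_1+1/p_2>1$. A connected support contains a path of three edges, on which the relation $\delta\le1$ is not transitive. So \emph{every} connected support carries a matrix with at least two positive solutions.

In the next two examples $d=3$, all exponents equal $p$, and the three vectors of variables are written $x,y,z\in\R^2$. Consider
\[
f=a\,x_2y_1z_1+b\,x_1y_2z_1+c\,x_1y_1z_2,\qquad a,b,c>0 .
\]
Here $D(E)=2/p$, so Theorem \ref{perron} applies for $p>2$. For $p<2$ the blocks would be single edges, and they violate (B2). Hence uniqueness fails for some $a,b,c$. For $p=2$ there is one block, but each single edge is a neutral set. In this case $\Pi(X(\pi))=\pi$ says that $(a^2,b^2,c^2)$ is proportional to
\[
\big(\pi_1(\pi_2+\pi_3),\ \pi_2(\pi_1+\pi_3),\ \pi_3(\pi_1+\pi_2)\big).
\]
So there is no positive solution when $a^2\ge b^2+c^2$. The condition on neutral sets therefore cannot be dropped.

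The good exponents need not form an interval. The form
\[
f=a\,x_1y_1z_1+b\,x_2y_1z_1+c\,x_1y_2z_2
\]
is weakly irreducible. For $p<2$ it has the two blocks $\{111,211\}$ and $\{122\}$. For $2\le p<3$ the relation $\delta\le1$ is not transitive. So there is exactly one positive solution for all $a,b,c>0$ if and only if $p\in(1,2)\cup[3,\infty)$. For $p<2$ this solution is not a maximizer, by Lemma \ref{suff}.

We end with two remarks on scope. Our criteria concern all tensors with a given support. An individual tensor may have a unique positive solution when they fail; see \cite{GHT} for conditions on the entries of a matrix that ensure this. Also, when some sum $\sum_{j\in J}1/p_j$ equals $1$ and the criterion fails, Theorem \ref{main} does not say whether it is existence or uniqueness that is lost.

\end{document}
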